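\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb,enumitem}
\setlist[enumerate]{leftmargin=*,label=(\roman*),align=left}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rtil}{\widetilde{\R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\mathrm{d}\eps}
\newcommand{\GD}{\mathcal{GD}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ball}{\overline{B}}
\newcommand{\fcmp}{\Subset_{\mathrm f}}
\newcommand{\sse}{\subseteq^{*}}

\begin{document}

\title[Compactly supported generalized functions]{Completeness of spaces of compactly supported generalized functions on sharply open sets}
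\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giordano and Kunzinger showed that the space $\GD(U)$ of compactly supported generalized smooth functions is a complete strict inductive limit of a sequence of Fr\'echet modules if $U$ is strongly internal. We determine the sharply open sets $U$ for which each of these conclusions holds. In particular, completeness is equivalent to sequential completeness, and also to a compactness property of $U$ alone. It holds for every domain of class $\Pi_3$ in the hierarchy generated by the internal sets, and fails for a convex domain of class $\Sigma_3$.
\end{abstract}

\maketitle

\section{Introduction}

Much of the functional analysis of test functions rests on the exhaustion of an open subset of $\R^n$ by a sequence of compact sets. For generalized smooth functions (GSF, \cite{GKV15}), the domain is a set $U\subseteq\Rtil^n$ of Colombeau generalized points, and compact sets are replaced by the functionally compact sets of Giordano and Kunzinger \cite{GK}. Every such set $H\subseteq U$ gives a Fr\'echet $\Rtil$-module $\GD_H(U)$ of GSF supported in $H$. The union $\GD(U)$ of these modules is the analogue of the space of test functions.

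The main result of \cite{GK} (Thm.~52 and Cor.~54--60) concerns strongly internal domains. For these, $\GD(U)$ is the strict inductive limit of a sequence of spaces $\GD_H(U)$. It is therefore separated and complete, and each bounded set lies in one of these spaces. The proof constructs a countable exhaustion of $U$ and applies Garetto's theory of strict inductive limits, which had been used in the same way for the algebra $\mathcal G_c(\Omega)$ \cite[Ex.~3.7]{Gar05}. Countable exhaustions also appear in the later work \cite[Def.~78]{GKV24}. We know of no completeness result for $\GD(U)$ in their absence, although a domain as simple as the set of infinitesimals has none.

In this paper $U$ is any sharply open set. We show that $\GD(U)$ is a module exactly when $U$ is closed under interleaving. It is then separated, and it is the strict inductive limit of a sequence of spaces $\GD_H(U)$ exactly when $U$ is a countable union of internal sets. Our main result, Thm.~\ref{thm:main}, is a necessary and sufficient condition on $U$ for completeness. The condition holds for a large class of domains without a countable exhaustion (Thm.~\ref{thm:tame}). The natural conjecture that $\GD(U)$ is complete whenever it is a module is false, even for convex $U$ (Thm.~\ref{thm:counter}). These two results locate the first failure of completeness in the Borel-type hierarchy over the internal sets.

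Several ideas come from elsewhere. The diagonal arguments of Section~\ref{sec2} are variants of the saturation principle of Oberguggenberger and Vernaeve \cite{ObVe08}, and partitions of unity for GSF are used in \cite{GKV24}. It is a classical device to prove completeness by finding neighborhoods that are closed in a coarser complete topology. Our counterexamples were suggested by the incomplete space of compactly supported continuous functions on $\beta\N$ with one non-isolated point removed, an example usually attributed to Douady. Example~\ref{ex:tame}.(iii) parallels the long colimits of Dahmen and Luk\'acs \cite{DL}.

The paper is organized as follows. After fixing notation, we prove two lemmas on internal sets in Section~\ref{sec2}. In Section~\ref{sec3} we embed $\GD(U)$ into a Fr\'echet module $\B$ and settle the questions that do not involve completeness. Section~\ref{sec4} provides a base of neighborhoods that behaves well under closure in $\B$, and Section~\ref{sec5} contains the completeness criterion. It is applied in Section~\ref{sec6}, and Section~\ref{sec7} deals with bounded sets.

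\subsection{Basic notions}

We use the notation of \cite{GK} and the numbering of its arXiv version. Let $I=(0,1]$ and $0\in\N$. A net $(x_\eps)_{\eps\in I}$ in $\R^n$ is \emph{moderate} if $|x_\eps|=O(\eps^{-N})$ for some $N$, and \emph{negligible} if $|x_\eps|=O(\eps^N)$ for all $N$. The quotient is $\Rtil^n$. We write $\de:=[\eps]$ and $v(x):=\sup\{b\mid |x_\eps|=O(\eps^b)\}$, and $e_S$ is the class of the characteristic function of $S\subseteq I$. A set $U\subseteq\Rtil^n$ is \emph{sharply open} if each $x\in U$ has a neighborhood $\{y\mid|y-x|\le\de^q\}$ contained in $U$. It is \emph{closed under interleaving} if $e_Sx+e_{S^c}y\in U$ for all $x,y\in U$ and $S\subseteq I$. Throughout, $U$ is non-empty and sharply open.

Let $A=(A_\eps)$ and $N=(N_\eps)$ be nets of subsets of $\R^n$. We regard them also as subsets of $I\times\R^n$. We write $A\sse N$ if $A_\eps\subseteq N_\eps$ for small $\eps$, and $A\preceq N$ if $\sup_{x\in A_\eps}d(x,N_\eps)$ is negligible. With $\ball_r(x)$ denoting closed Euclidean balls, we set
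\[
A^{+j}_\eps:=\{x\mid d(x,A_\eps)\le\eps^j\},\qquad A^{-j}_\eps:=\{x\mid\ball_{\eps^j}(x)\subseteq A_\eps\}\qquad(j\in\N).
\]
The \emph{internal set} $[A]$ consists of all $[x_\eps]$ such that $d(x_\eps,A_\eps)$ is negligible. It is closed under interleaving. The net $A$ is \emph{sharply bounded} if $A\sse(\ball_{\eps^{-j}}(0))$ for some $j$. A \emph{compact net} is a sharply bounded net $K$ of non-empty compact sets. For such a net, $[K]\subseteq[N]$ is equivalent to $K\preceq N$, as one sees by choosing points of $K_\eps$ farthest from $N_\eps$. The non-empty \emph{functionally compact} sets are the sets $H=[K]$ with $K$ a compact net, and we write $H\fcmp U$ if $H\subseteq U$. Let $\KK(U)$ be the set of compact nets $K$ with $[K]\subseteq U$.

Let $H=[K]\fcmp U$. By \cite[Def.~19, Lem.~15]{GK}, a map $f:U\to\Rtil$ belongs to $\GD_H(U)$ if and only if there are $w_\eps\in\mathcal C^\infty(\R^n)$ such that, for all $\alpha\in\N^n$ and all moderate $(x_\eps)$:
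\begin{enumerate}
\item if $[x_\eps]\in U$, then $f([x_\eps])=[w_\eps(x_\eps)]$ and $(\partial^\alpha w_\eps(x_\eps))$ is moderate;
\item if $x_\eps\notin K_\eps^{+q}$ for some $q$ and all small $\eps$, then $(\partial^\alpha w_\eps(x_\eps))$ is negligible.
\end{enumerate}
The topology of $\GD_H(U)$ is given by the valuations
\[
v_m(f)=v\Bigl(\Bigl[\max_{|\alpha|\le m}\sup_{K_\eps}|\partial^\alpha w_\eps|\Bigr]\Bigr)\qquad(m\in\N),
\]
which do not depend on the choice of $K$ and $(w_\eps)$ \cite[Prop.~31(i), Thm.~41]{GK}. We call the spaces $\GD_H(U)$ the \emph{steps} of their union $\GD(U)$.

A subset $V$ of an $\Rtil$-module is \emph{absolutely convex} if $V+V\subseteq V$ and $\lambda V\subseteq V$ whenever $v(\lambda)\ge0$. If $\GD(U)$ is a module, it carries the inductive limit topology. A base of neighborhoods of $0$ is formed by the absolutely convex sets that meet every step in a neighborhood of $0$ \cite[Thm.~1.18]{Gar05}. A set $F$ is \emph{bounded} if for each such $V$ there is $N$ with $\de^NF\subseteq V$. Thus $F$ is bounded if all its countable subsets are.

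\section{Countable families of internal sets}\label{sec2}

Countably many subsets of $I$ that accumulate at $0$ can be shrunk to pairwise disjoint sets that accumulate at $0$. Indeed, it suffices to choose a strictly decreasing null sequence which visits each of them in turn, infinitely often.

\begin{lem}\label{lem:cover}
Let $K$ be a compact net and let each $P_j$, $j\in\N$, be an intersection of internal sets. If $[K]\subseteq\bigcup_jP_j$, then $[K]\subseteq P_j$ for some $j$.
\end{lem}
\begin{proof}
Otherwise there are internal sets $[N_j]\supseteq P_j$ and points $[x^j_\eps]\notin[N_j]$ with $x^j_\eps\in K_\eps$. Choose $q_j$ and pairwise disjoint sets $S_j$ accumulating at $0$ such that $d(x^j_\eps,N_{j\eps})\ge\eps^{q_j}$ on $S_j$. Let $x_\eps:=x^j_\eps$ on $S_j$, and let $x_\eps\in K_\eps$ be arbitrary for the remaining $\eps$. Then $[x_\eps]$ lies in $[K]$ but in no $P_j$.
\end{proof}

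\begin{lem}\label{lem:interp}
Let $(A_k)$ be an increasing sequence of nets of non-empty sets. Let $(N_i)$ be a sequence of nets, one of which is sharply bounded. If $A_k\preceq N_i$ for all $k,i$, then there is a compact net $K$ with $A_k\sse K\preceq N_i$ for all $k,i$.
\end{lem}
\begin{proof}
Let $N_0$ be sharply bounded. Choose $\eps_k\downarrow0$ such that $N_{0\eps}$ is bounded for $\eps\le\eps_0$ and $A_{k\eps}\subseteq N_{i\eps}^{+k}$ for $i\le k$, $\eps\le\eps_k$. Let $K_\eps$ be the closure of $A_{k\eps}$ for $\eps\in(\eps_{k+1},\eps_k]$, and $K_\eps:=\{0\}$ for $\eps>\eps_0$.
\end{proof}

\section{Embedding $\GD(U)$ into a Fr\'echet module}\label{sec3}

Let $E$ be the space of smooth functions on $\R^n$ for which all the norms $\|u\|_m:=\max_{|\alpha|\le m}\sup_{\R^n}|\partial^\alpha u|$ are finite. Let $\B$ be the algebra of nets $(u_\eps)$ in $E$ with all $(\|u_\eps\|_m)$ moderate, modulo those with all $(\|u_\eps\|_m)$ negligible. We put $v_m([u_\eps]):=v([\|u_\eps\|_m])$. Then $v_{m+1}\le v_m$, and the sets $\{v_m\ge m\}$ form a base of neighborhoods of $0$. The module $\B$ is separated and complete, as is the Colombeau space based on any sequence of seminorms \cite[Prop.~3.4]{Gar05}. The Landau--Kolmogorov inequality $\|u\|_{m+1}^2\le C_m\|u\|_m\|u\|_{m+2}$ gives
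\begin{equation}\label{eq:LK}
v_0(f)=\infty\ \Longrightarrow\ f=0.
\end{equation}

For a compact net $K$, let $\B_K$ be the ideal of classes having a representative with $\operatorname{supp}u_\eps\subseteq K_\eps$. For such a representative, Taylor's formula at a point of $\ball_{\eps^j}(x)\setminus K_\eps$ yields
\begin{equation}\label{eq:flat}
|\partial^\beta u_\eps(x)|\le C_m\,\eps^{j(m-|\beta|)}\|u_\eps\|_m\qquad(x\notin K_\eps^{-j},\ |\beta|\le m).
\end{equation}

For any net $A$ and $j\in\N$, we define a cutoff $\chi_{A,j}\in\B$. We convolve the characteristic function of $\{x\mid d(x,A_\eps)<\eps^j/2\}$ with a standard non-negative mollifier of radius $\eps^j/4$. The resulting function has values in $[0,1]_\R$, equals $1$ where $d(x,A_\eps)<\eps^j/4$, and is supported in $A_\eps^{+j}$. Its derivatives of order $\alpha$ are $O(\eps^{-j|\alpha|})$.

\begin{lem}\label{lem:partition}
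Let $K_0,\dots,K_L$ be compact nets and $j\in\N$. There are $\theta_l\in\B_{K_l}$ such that, with $\omega:=1-\sum_l\theta_l$, the following hold for all $m,r\in\N$ and $h\in\B$:
\begin{enumerate}
\item $v_m(\theta_lh)\ge v_m(h)-jm$ and $v_m(\omega h)\ge v_m(h)-jm$.
\item If $h\in\B_{K_l}$ for some $l$, then $v_m(\omega h)\ge v_{m+r}(h)+jr$.
\item If $h$ has a representative supported in $\bigcup_lK_{l\eps}^{-j}$ for small $\eps$, then $\omega h=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\chi_l:=\chi_{K_l^{-j},j}\in\B_{K_l}$ and $\theta_l:=\chi_l\prod_{i<l}(1-\chi_i)$, so that $\omega=\prod_l(1-\chi_l)$. The derivatives of order $\alpha$ of $\theta_{l\eps}$ and $\omega_\eps$ are $O(\eps^{-j|\alpha|})$, which gives (i). Moreover, $\omega_\eps$ vanishes near $\bigcup_lK_{l\eps}^{-j}$, which gives (iii). In (ii), let $(u_\eps)$ be a representative of $h$ supported in $K_l$. At all points outside $\bigcup_lK_{l\eps}^{-j}$, \eqref{eq:flat} shows that
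\[
|\partial^{\alpha-\beta}\omega_\eps|\,|\partial^\beta u_\eps|\le C\eps^{j(m+r-|\alpha|)}\|u_\eps\|_{m+r}\le C\eps^{jr}\|u_\eps\|_{m+r}
\]
for $\beta\le\alpha$, $|\alpha|\le m$. The Leibniz rule finishes the proof.
\end{proof}

The ideal $\B_K$ depends on the net $K$ and not only on the set $[K]$. We therefore let $\B(H)$ be the union of all $\B_K$ with $[K]=H$.

\begin{lem}\label{lem:BH}
Let $K$ be a compact net and $H=[K]$.
\begin{enumerate}
\item $[u_\eps]\in\B$ lies in $\B(H)$ if and only if $\sup_{x\notin K_\eps^{+q}}|u_\eps(x)|$ is negligible for each $q\in\N$. In particular, $\B(H)$ is a closed submodule of $\B$.
\item Each countable subset of $\B(H)$ lies in some $\B_{K'}$ with $[K']=H$.
\end{enumerate}
\end{lem}
\begin{proof}
(i): The condition is necessary because $[K']=H$ implies $K'\sse K^{+q}$. Conversely, assume it and set $\chi^q:=\chi_{K^{+q},q}$. By \eqref{eq:LK}, $(1-\chi^q)[u_\eps]=0$. Choose $\eps_q\downarrow0$ with $\|(1-\chi^q_\eps)u_\eps\|_q\le\eps^q$ for $\eps\le\eps_q$, and replace $u_\eps$ by $\chi^q_\eps u_\eps$ for $\eps\in(\eps_{q+1},\eps_q]$. This gives a new representative. It is supported in the closed $2\eps^q$-neighborhoods of the $K_\eps$, which form a net representing $H$.

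(ii): If $f_i\in\B_{K_i}$ and $[K_i]=H$, apply Lemma~\ref{lem:interp} to $A_k=\bigcup_{i\le k}K_i$ and $N_i=K$.
\end{proof}

For $f=[u_\eps]\in\B$, define the level nets $L_k(u)_\eps:=\{x\mid|u_\eps(x)|\ge\eps^k\}$. By the definition of $\B_K$ and Lemma~\ref{lem:BH},
\begin{equation}\label{eq:level}
f\in\B_K\ \Longrightarrow\ \forall k:\ L_k(u)\sse K\ \Longrightarrow\ f\in\B([K]).
\end{equation}

\begin{prop}\label{prop:ident}
Evaluation at the points of $U$ is injective on $\bigcup_{H\fcmp U}\B(H)$. It maps $\B(H)$ onto $\GD_H(U)$ and preserves each $v_m$.
\end{prop}
\begin{proof}
If $K\in\KK(U)$, an element of $\B_K$ clearly defines an element of $\GD_{[K]}(U)$ with the same valuations. Let $(u_\eps)$, $(u'_\eps)$ be supported in $K,K'\in\KK(U)$ and define the same map on $U$. The maxima of $|u_\eps-u'_\eps|$ over $K_\eps$ and over $K'_\eps$ are attained along nets representing points of $U$, so they are negligible. Now \eqref{eq:LK} gives injectivity.

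Let $f\in\GD_{[K]}(U)$ be given by $(w_\eps)$, and let $(x_\eps)$ be moderate. Then $\partial^\alpha w_\eps(x_\eps)$ is negligible along the set of those $\eps$ for which $x_\eps\notin K_\eps^{+q}$, since for the other $\eps$ we may replace $x_\eps$ by a point at distance $2$ from $K_\eps$. Consequently, $u:=\chi_{K,0}\,w$ has the same point values as $w$. By choosing almost maximal points, we also see that $\sup|\partial^\alpha w_\eps|$ over $K_\eps^{+0}\setminus K_\eps^{+q}$ is negligible for all $\alpha$ and $q$.

Let $q_\eps\to\infty$ so slowly that $|\partial^\alpha w_\eps|\le1$ on $K_\eps^{+0}\setminus K_\eps^{+q_\eps}$ for $|\alpha|\le q_\eps$ and small $\eps$. The net $(K_\eps^{+q_\eps})$ represents $[K]\subseteq U$, so the maximum of $|\partial^\alpha w_\eps|$ on it is moderate. Hence $[u_\eps]\in\B$, and $[u_\eps]\in\B([K])$ by Lemma~\ref{lem:BH}.(i).
\end{proof}

From now on we identify $\GD_H(U)$ with $\B(H)$. Fix a smooth $\varphi\ge0$ supported in $\ball_1(0)$ with $\varphi(0)=1$. For a moderate net $x=(x_\eps)$, put $\varphi_{x,j}:=[\varphi(\eps^{-j}(\cdot-x_\eps))]$. If $[x_\eps]\in U$, then $\varphi_{x,j}\in\GD(U)$ for large $j$. Note also that
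\begin{equation}\label{eq:point}
f\in\GD_H(U),\ f(x)\ge1\ \Longrightarrow\ x\in H.
\end{equation}

\begin{thm}\label{thm:module}
$\GD(U)$ is an $\Rtil$-module if and only if $U$ is closed under interleaving.
\end{thm}
\begin{proof}
If $U$ is closed under interleaving, then $\KK(U)$ is closed under finite unions, so the steps form a directed family (cf.~\cite[Prop.~35]{GK}). Conversely, let $\GD(U)$ be a module and $x,y\in U$. For large $j$, the map $\varphi_{x,j}+\varphi_{y,j}$ on $U$ belongs to some $\GD_H(U)$. By \eqref{eq:point}, $x,y\in H$. Hence all their interleavings lie in $H\subseteq U$.
\end{proof}

We call $U$ \emph{admissible} if it is non-empty, sharply open and closed under interleaving. For the rest of the paper, $U$ is admissible.

\begin{thm}\label{thm:LF}
$\GD(U)$ is separated, and every step is a closed and complete topological submodule. Moreover, the following are equivalent:
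\begin{enumerate}
\item $U$ is a countable union of internal sets.
\item $\GD(U)$ is the strict inductive limit of an increasing sequence of steps.
\item $\GD(U)$ is the union of countably many steps.
\end{enumerate}
\end{thm}
\begin{proof}
The inclusion $\GD(U)\to\B$ is continuous, since it is continuous on each step. Each step is closed in $\B$ and carries the topology induced by $\B$. This proves the first sentence.

(i)$\Rightarrow$(ii): An internal set $[N]$ is the union of the sets $[\overline{N_\eps}\cap\ball_{\eps^{-j}}(0)]$, $j\in\N$. Discarding empty sets and taking finite unions of nets, we write $U$ as the union of an increasing sequence $H_j\fcmp U$. By Lemma~\ref{lem:cover}, every $H\fcmp U$ lies in some $H_j$. Thus the $\GD_{H_j}(U)$ are cofinal among the steps and define the same inductive topology.

(ii)$\Rightarrow$(iii) is trivial. If $\GD(U)=\bigcup_j\GD_{H_j}(U)$, then \eqref{eq:point}, applied to the functions $\varphi_{x,i}$, gives $U=\bigcup_jH_j$.
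\end{proof}

\section{Neighborhoods of the origin in $\GD(U)$}\label{sec4}

\begin{defn}
A \emph{weight} is any map $\mu:\KK(U)\to\N$. We let $V_\mu$ be the set of all finite sums $\sum_lg_l$, where $K_l\in\KK(U)$, $g_l\in\B_{K_l}$ and $v_{\mu(K_l)}(g_l)\ge\mu(K_l)$. Its closure in $\B$ is denoted by $\overline{V_\mu}$.
\end{defn}

\begin{lem}\label{lem:base}
The sets $V_\mu$ form a base of neighborhoods of $0$ in $\GD(U)$.
\end{lem}
\begin{proof}
$V_\mu$ is absolutely convex. If its trace on a step were not a neighborhood of $0$, that step would contain a null sequence avoiding $V_\mu$. By Lemma~\ref{lem:BH}.(ii) the sequence lies in a single $\B_K$, $K\in\KK(U)$, so it is eventually in $V_\mu$, a contradiction. Conversely, let $V$ be an absolutely convex neighborhood of $0$. For each $K$ choose $\mu(K)$ such that $V$ contains all $g\in\B_K$ with $v_{\mu(K)}(g)\ge\mu(K)$. Then $V_\mu\subseteq V$.
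\end{proof}

The next result replaces the countable exhaustion in the proof of completeness. The difficulty is that an element of $\GD(U)$ may be small in $\B$ only through cancellation between summands with different supports. We split it by a single cutoff. Deep inside the supports we use its smallness, and elsewhere the flatness of each summand.

\begin{thm}\label{thm:closed}
Let $\mu$ be a weight and $\mu':=\mu^2+\mu$. Then $\overline{V_{\mu'}}\cap\GD(U)\subseteq V_\mu$.
\end{thm}
\begin{proof}
Let $f\in\overline{V_{\mu'}}\cap\B_{K_0}$ with $K_0\in\KK(U)$, and put $m_0:=\mu(K_0)$. Choose $j\in\N$ with $v_{m_0+1}(f)+j\ge m_0$, and let $M:=\max(j,m_0)$. We can write
\[
f=h+\sum_{l=1}^{L}g_l,\qquad v_M(h)\ge(j+1)M,\qquad g_l\in\B_{K_l},\quad v_{m_l}(g_l)\ge m_l^2+m_l,
\]
where $K_l\in\KK(U)$ and $m_l:=\mu(K_l)$. Order the terms so that $m_l\le M$ exactly for $l\le L_0$. Apply Lemma~\ref{lem:partition} to $K_0,\dots,K_{L_0}$ and $j$. Then
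\[
f=\omega f+\sum_{l=0}^{L_0}\theta_lh+\sum_{l=1}^{L}(g_l-\omega g_l).
\]
The term $\omega f$ lies in $\B_{K_0}$, and $\theta_lh$, $g_l$, $\omega g_l$ lie in $\B_{K_l}$. Parts (i) and (ii) of the lemma give
\begin{align*}
v_{m_0}(\omega f)&\ge v_{m_0+1}(f)+j\ge m_0,\\
v_{m_l}(\theta_lh)&\ge v_M(h)-jM\ge m_l&&(0\le l\le L_0),\\
v_{m_l}(\omega g_l)&\ge v_{m_l}(g_l)\ge m_l&&(1\le l\le L_0),\\
v_{m_l}(\omega g_l)&\ge m_l^2+m_l-jm_l\ge m_l&&(l>L_0),
\end{align*}
where the last line uses $m_l>M\ge j$. Hence every term belongs to $V_\mu$.
\end{proof}

\begin{cor}\label{cor:cauchy}
Let $(f_\lambda)$ be a Cauchy net in $\GD(U)$ and let $f$ be its limit in $\B$. For each weight $\mu$ there is $N$ with $\de^Nf\in\overline{V_\mu}$. If $f\in\GD(U)$, then $f_\lambda\to f$ in $\GD(U)$.
\end{cor}
\begin{proof}
For every $\mu$, eventually $f-f_\lambda\in\overline{V_\mu}$. The first claim follows because $V_\mu$ absorbs $f_\lambda$ and $\overline{V_\mu}$ is absolutely convex. The second follows by using $\mu'$ in place of $\mu$ and applying Thm.~\ref{thm:closed}.
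\end{proof}

\section{Completeness of $\GD(U)$}\label{sec5}

Our criterion is modeled on the statement that relatively countably compact sets are relatively compact. It is formulated with ultrafilters in place of points.

\begin{defn}\label{def:tight}
An \emph{ultrapoint} is an ultrafilter on $I\times\R^n$ that contains $(0,\delta)\times\R^n$ for all $\delta\in I$. An increasing sequence $(A_k)_{k\in\N}$ of nets of sets is \emph{tight in} $U$ if the following holds. Whenever $M\subseteq\N$ is infinite and $z_k$, $k\in M$, are ultrapoints with $A_k\in z_k$, there is $K\in\KK(U)$ such that $K^{-k}\in z_k$ for infinitely many $k\in M$.
\end{defn}

There is an equivalent description by finite covers.

\begin{lem}\label{lem:tight}
An increasing sequence $(A_k)$ is tight in $U$ if and only if for every weight $\mu$ there is $m\in\N$ such that, for each $k\ge m$,
\begin{equation}\label{eq:tight}
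A_k\sse\bigcup_lK_l^{-k}\quad\text{for finitely many }K_l\in\KK(U)\text{ with }\mu(K_l)\le m.
\end{equation}
\end{lem}
\begin{proof}
Suppose that no $m$ works for $\mu$. Then there are $m_1\le k_1<m_2\le k_2<\cdots$ such that \eqref{eq:tight} fails for $(m_i,k_i)$. The set $A_{k_i}$, the complements of the $K^{-k_i}$ with $\mu(K)\le m_i$, and the sets $(0,\delta)\times\R^n$ have the finite intersection property. They therefore belong to an ultrapoint $z_{k_i}$. For any $K$ we have $K^{-k_i}\notin z_{k_i}$ as soon as $m_i\ge\mu(K)$, so $(A_k)$ is not tight.

Conversely, let $(z_k)_{k\in M}$ violate tightness. We can choose a weight with $\mu(K)>k$ whenever $K^{-k}\in z_k$. If \eqref{eq:tight} held for some $k\in M$ with $k\ge m$, then some $K_l^{-k}$ would belong to $z_k$. This would give $\mu(K_l)>m$, a contradiction.
\end{proof}

The following two lemmas pass from functions to tight sequences and back.

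\begin{lem}\label{lem:toTight}
Let $f_i=[u_{i\eps}]\in\B$, $i\in\N$. Assume that for every weight $\mu$ there is $N$ with $\de^Nf_i\in\overline{V_\mu}$ for all $i$. Then the nets $A_k:=\bigcup_{i\le k}L_k(u_i)$ form a tight sequence in $U$.
\end{lem}
\begin{proof}
For an ultrapoint $z$ and $g=[u_\eps]\in\B$, set
\[
\nu_z(g):=\sup\bigl\{b\in\R\mid\{(\eps,x)\mid|u_\eps(x)|\le\eps^b\}\in z\bigr\}.
\]
This does not depend on the representative. We have $\nu_z\ge v_0$, $\nu_z(g+g')\ge\min(\nu_z(g),\nu_z(g'))$ and $\nu_z(\de^Ng)=N+\nu_z(g)$.

Suppose that $(z_k)_{k\in M}$ violates tightness. Choose a weight $\mu\ge2$ with $\mu(K)\ge2k$ whenever $K^{-k}\in z_k$. Let $k\in M$ and let $g\in\B_K$ satisfy $v_{\mu(K)}(g)\ge\mu(K)$. If $K^{-k}\in z_k$, then $\nu_{z_k}(g)\ge v_0(g)\ge2k$. Otherwise \eqref{eq:flat} gives $\nu_{z_k}(g)\ge2k+v_2(g)\ge2k$. Thus $\nu_{z_k}\ge2k$ on $V_\mu$, and hence on $\overline{V_\mu}$. It follows that $\nu_{z_k}(f_i)\ge2k-N$ for all $i$ and all $k\in M$.

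On the other hand, $A_k\in z_k$ implies that $L_k(u_i)\in z_k$ for some $i$, and then $\nu_{z_k}(f_i)\le k$. This is a contradiction for $k>N$.
\end{proof}

\begin{lem}\label{lem:fromTight}
Let $(A_k)$ be tight in $U$. Set $q_k:=2k(k+1)+k$ and $f_k:=\de^{q_k}\chi_{A_k,k+1}$. For every weight $\mu$, we have $f_k\in V_\mu$ for all large $k$.
\end{lem}
\begin{proof}
Take $m$ from Lemma~\ref{lem:tight}, let $k\ge m$, and choose $K_l$ as in \eqref{eq:tight}. Since $2\eps^{k+1}\le\eps^k$ for small $\eps$, we have $A_k^{+(k+1)}\sse\bigcup_lK_l^{-(k+1)}$. Lemma~\ref{lem:partition} with $j=k+1$ yields $f_k=\sum_l\theta_lf_k$, where $\theta_lf_k\in\B_{K_l}$ and
\[
v_{\mu(K_l)}(\theta_lf_k)\ge v_m(\theta_lf_k)\ge q_k-2(k+1)m\ge k\ge\mu(K_l).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
For every admissible $U\subseteq\Rtil^n$, the following are equivalent:
\begin{enumerate}
\item $\GD(U)$ is complete.
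\item $\GD(U)$ is sequentially complete.
\item Every convergent sequence in $\GD(U)$ is contained in a step.
\item Every countable bounded subset of $\GD(U)$ is contained in a step.
\item For every tight sequence $(A_k)$ in $U$ there is $K\in\KK(U)$ with $A_k\sse K$ for all $k$.
\end{enumerate}
\end{thm}
\begin{proof}
The implications (i)$\Rightarrow$(ii) and (iv)$\Rightarrow$(iii) are clear.

(iii)$\Rightarrow$(ii): The successive differences of a Cauchy sequence tend to $0$, so they lie in a step. Hence the sequence itself lies in a step, where it converges by Thm.~\ref{thm:LF}.

(ii)$\Rightarrow$(v): Let $(A_k)$ be tight, and let $f_k$ be as in Lemma~\ref{lem:fromTight}. From some index $k_0$ on, these functions form a null sequence in $\GD(U)$. Since each $V_\mu$ is an additive group, the series $\sum_{k\ge k_0}f_k$ is Cauchy. Its sum $f$ has a representative $(u_\eps)$ supported in some $K\in\KK(U)$. Fix $k\ge k_0$, and choose $i\ge k$ with $v_0(f-\sum_{l=k_0}^if_l)>q_k$. All $f_l$ have non-negative representatives, and that of $f_k$ equals $\eps^{q_k}$ on $A_{k\eps}$. Therefore $u_\eps\ge\eps^{q_k}/2$ on $A_{k\eps}$ for small $\eps$, and $A_k\sse K$. The indices $k<k_0$ follow by monotonicity.

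(v)$\Rightarrow$(iv): Let $\{f_i\mid i\in\N\}$ be bounded, with $f_i=[u_{i\eps}]$. By Lemma~\ref{lem:toTight} and (v), there is $K\in\KK(U)$ with $L_k(u_i)\sse K$ for all $i,k$. By \eqref{eq:level}, all $f_i$ lie in $\GD_{[K]}(U)$.

(v)$\Rightarrow$(i): Let $f$ be the limit in $\B$ of a Cauchy net of $\GD(U)$. By Cor.~\ref{cor:cauchy}, Lemma~\ref{lem:toTight} applies to the constant sequence $f_i=f$. As before, (v) and \eqref{eq:level} give $f\in\GD(U)$. The net converges to $f$ by Cor.~\ref{cor:cauchy}.
\end{proof}

\section{Domains built from countably many internal sets}\label{sec6}

Let $\Sigma_1$ be the class of unions of increasing sequences of internal sets, and $\Pi_1$ that of countable intersections of internal sets. Recursively, $\Sigma_{k+1}$ consists of the unions of increasing sequences in $\Pi_k$, and $\Pi_{k+1}$ of the countable intersections of sets in $\Sigma_k$. All these sets are closed under interleaving. Strongly internal sets belong to $\Sigma_1$ by \cite[Thm.~52]{GK}.

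\subsection{A class of domains for which $\GD(U)$ is complete}

\begin{defn}
A subset of $\Rtil^n$ is \emph{tame} if, for some countable family $\NN$ of internal sets, it is an intersection of arbitrarily many sets of the form $\bigcup_{j\in\N}P_j$. Here $P_0\subseteq P_1\subseteq\cdots$, and each $P_j$ is an intersection of members of $\NN$.
\end{defn}

Tame sets are closed under interleaving, and every set in $\Pi_3$ is tame.

\begin{thm}\label{thm:tame}
If $U$ is non-empty, sharply open and tame, then $\GD(U)$ has all the properties of Thm.~\ref{thm:main}. In particular, $\GD(U)$ is complete for every non-empty sharply open $U\in\Pi_3$.
\end{thm}
\begin{proof}
Add the balls $[\ball_{\eps^{-j}}(0)]$ to $\NN$, and add their union $\Rtil^n$ to the sets whose intersection is $U$. Fix a representing net $N$ for each $[N]\in\NN$. Let $(A_k)$ be tight, fix $x=[x_\eps]\in U$, and put $A'_{k\eps}:=A_{k\eps}\cup\{x_\eps\}$ and
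\[
\NN':=\{[N]\in\NN\mid\forall k:\ A'_k\preceq N\}.
\]

Let $G=\bigcup_jP_j$ be one of the sets whose intersection is $U$. By Lemma~\ref{lem:cover}, we can define a weight by $\mu(K):=\min\{j\mid[K]\subseteq P_j\}$. Take $m$ from Lemma~\ref{lem:tight}, enlarged so that $x\in P_m$. If $[N]\in\NN$ contains $P_m$, then $K\preceq N$ whenever $\mu(K)\le m$. By \eqref{eq:tight}, it follows that $[N]\in\NN'$. Hence $\bigcap\NN'\subseteq P_m\subseteq G$.

As $G$ was arbitrary, $\bigcap\NN'\subseteq U$. The choice $G=\Rtil^n$ shows that $\NN'$ contains a ball. Lemma~\ref{lem:interp} now provides a compact net $K$ with $A_k\sse K$ for all $k$ and $[K]\subseteq\bigcap\NN'\subseteq U$. This is Thm.~\ref{thm:main}.(v).
\end{proof}

\begin{example}\label{ex:tame}\
\begin{enumerate}
\item The theorem applies to $\bigcap_a\bigcup_jU_{aj}$, if this set is non-empty and sharply open, where $a$ ranges over a countable set and the $U_{aj}$ are strongly internal and increase with $j$. Indeed, Lemma~\ref{lem:cover} shows that each $\bigcup_jU_{aj}$ is in $\Sigma_1$.
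\item For a subset $X\subseteq\R^n$, let $U_X$ consist of the points $[x_\eps]$ such that $(x_\eps)$ is bounded as $\eps\to0$ and has all its cluster points in $X$. This set is sharply open, and it is tame for \emph{every} $X$. Let $\NN$ consist of the sets $[Q]$, where $Q$ is a finite union of closed cubes with rational vertices. For compact $C$, the set $U_C$ is the intersection of those $[Q]$ for which $Q$ is a neighborhood of $C$. We have $U_{\R^n}=\bigcup_jU_{\ball_j(0)}$, and for $X\ne\R^n$,
\[
U_X=\bigcap_{b\notin X}\ \bigcup_{j\ge1}U_{\{y\,\mid\,|y|\le j,\ |y-b|\ge1/j\}}.
\]
Thus $\GD(U_X)$ is complete for every non-empty $X$.
\item The set of infinitesimals is $D:=U_{\{0\}}=\bigcap_{j\ge1}[\ball_{1/j}(0)]$. By Lemma~\ref{lem:interp}, countably many functionally compact subsets of $D$ always lie in a single one. Since $D$ has no point of maximal norm, it is not a countable union of internal sets. Moreover, every sequence in $\GD(D)$ lies in a step, so $\GD(D)$ has the topology induced by $\B$. Hence $\GD(D)$ is a Fr\'echet module.
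\end{enumerate}
\end{example}

\subsection{Domains for which $\GD(U)$ is incomplete}

Call $T\subseteq I$ \emph{small for} $U$ if $\{x\mid|x|\le e_T\,\de^{-2}\}\subseteq U$.

\begin{lem}\label{lem:counter}
Let $T_k$, $k\in\N$, be small for $U$, and assume the following:
\begin{enumerate}
\item Every infinite subset of $\N$ has an infinite subset $M$ such that $\bigcup_{k\in M}T_k$ is small for $U$.
\item No $x\in U$ satisfies $|x|\ge e_{T_k}\de^{-1}$ for all $k$.
\end{enumerate}
Then $\GD(U)$ is not sequentially complete.
\end{lem}
\begin{proof}
Fix a unit vector $a\in\R^n$ and let $f_k:=\de^k\,e_{T_k}[\varphi(\cdot-\eps^{-1}a)]\in\GD(U)$. Then $v_m(f_k)\ge k$ for all $m$. By (i), every subsequence has a further subsequence that lies in a step, and tends to $0$ there. Hence $f_k\to0$ in $\GD(U)$.

If all $f_k$ were in one step, they would lie in some $\B_K$, $K\in\KK(U)$, by Lemma~\ref{lem:BH}.(ii). By \eqref{eq:level}, for each $k$ we would have $\eps^{-1}a\in K_\eps$ for small $\eps\in T_k$. Points of maximal norm in $K_\eps$ would then define a point of $U$ contradicting (ii). So Thm.~\ref{thm:main}.(iii) fails.
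\end{proof}

The following example is built on the well-known ideal $\mathrm{Fin}\otimes\mathrm{Fin}$. Here \emph{convex} means that $tx+(1-t)y\in U$ for $x,y\in U$ and $t\in\Rtil$, $0\le t\le1$.

\begin{thm}\label{thm:counter}
For every $n\ge1$ there is a convex admissible set $U\subseteq\Rtil^n$ of class $\Sigma_3$ such that $\GD(U)$ is not sequentially complete.
\end{thm}
\begin{proof}
Partition $I$ into sets $T_{ik}$, $(i,k)\in\N^2$, each accumulating at $0$. Put $R_{il}:=\bigcup_{k\ge l}T_{ik}$ and
\[
N_{il}:=\{x\in\Rtil^n\mid e_{R_{il}}|x|\le l\},\qquad U:=\bigcup_{j}\ \bigcap_{i\ge j}\ \bigcup_{l}N_{il}.
\]
The sets $N_{il}$ are internal and increase with $l$, so $U\in\Sigma_3$. The set $U$ is closed under sums and contains all $y$ with $|y|\le1$. It also contains $y$ whenever $|y|\le|x|$ for some $x\in U$. Hence it is convex and admissible.

Suppose that all but finitely many columns $\{k\mid(i,k)\in M\}$ of a set $M\subseteq\N^2$ are finite. Then $T:=\bigcup_{(i,k)\in M}T_{ik}$ is small for $U$, since for all but finitely many $i$ it misses some $R_{il}$. Every infinite subset of $\N^2$ contains an infinite $M$ of this kind: take an infinite part of one column, or one point from each of infinitely many columns. Finally, if $|x|\ge e_{T_{ik}}\de^{-1}$ for all $i,k$, then $x$ lies in no $N_{il}$. Lemma~\ref{lem:counter} applies after enumerating $\N^2$.
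\end{proof}

Beyond the hierarchy, completeness is tied to set theory. Let $p$ be a free ultrafilter on $J:=\{1/k\mid k\ge1\}$. It is a \emph{P-point} if for any sets $S_k\in p$, $k\in\N$, there is $S\in p$ such that each $S\setminus S_k$ is finite. As in the last proof,
\[
U_p:=\{x\in\Rtil^n\mid\exists S\in p\ \exists c\in\N:\ e_S|x|\le c\}
\]
is convex and admissible.

\begin{prop}\label{prop:P}
$\GD(U_p)$ is complete if and only if $p$ is a P-point.
\end{prop}
\begin{proof}
If $p$ is not a P-point, there is a partition of $J$ into sets $T_k\notin p$ such that each $S\in p$ meets some $T_k$ in an infinite set. This gives Lemma~\ref{lem:counter}.(ii). Every subset of $J$ outside $p$ is small for $U_p$. If an infinite set of indices is split into two infinite parts, at least one of the two corresponding unions is outside $p$. So Lemma~\ref{lem:counter}.(i) holds as well.

Now let $p$ be a P-point and let $(A_k)$ be tight. For $K\in\KK(U_p)$, let $\mu(K)$ be the least $c$ such that $K\sse(\ball_{\eps^{-c}}(0))$ and $\{\eps\in J\mid K_\eps\subseteq\ball_c(0)\}\in p$. Such a $c$ exists, as is seen from points of maximal norm in $K_\eps$. Lemma~\ref{lem:tight} gives $m$ and sets $S_k\in p$ such that $A_k\sse(\ball_{\eps^{-m}}(0))$ and $A_{k\eps}\subseteq\ball_m(0)$ for $\eps\in S_k$. Choose $S\in p$ with all $S\setminus S_k$ finite. Let $K_\eps:=\ball_m(0)$ for $\eps\in S$ and $K_\eps:=\ball_{\eps^{-m}}(0)$ otherwise. This net verifies Thm.~\ref{thm:main}.(v).
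\end{proof}

P-points exist under the continuum hypothesis \cite{Rud}, while by a theorem of Shelah it is consistent that there are none \cite{Wim}. Thus ZFC does not decide whether some $\GD(U_p)$ is complete.

\section{Bounded subsets of $\GD(U)$}\label{sec7}

For strongly internal $U$, all bounded sets, and not only the countable ones, lie in a step \cite[Cor.~58]{GK}. We show that, for a wide class of domains, this property is equivalent to the existence of a countable exhaustion.

Call $U$ \emph{countably separated} if there is a countable family $\NN$ of internal sets such that, for all $x\in U$ and $y\notin U$, some member of $\NN$ contains $x$ but not $y$. This holds for every set obtained from countably many internal sets by unions and intersections. In particular, it holds for tame sets and for all classes $\Sigma_k$, $\Pi_k$. The next lemma is an analogue of \cite[Lem.~53]{GK} for such domains.

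\begin{lem}\label{lem:nbhd}
If $U$ is countably separated and $K\in\KK(U)$, then $[K^{+r}]\subseteq U$ for some $r\in\N$.
\end{lem}
\begin{proof}
Otherwise there are $y^r\notin U$ and $x^r_\eps\in K_\eps$ with $|x^r_\eps-y^r_\eps|\le\eps^r$, for all $r$. For each $r$ and each $[N]\in\NN$ missing $y^r$, choose a set $S_{r,N}$ accumulating at $0$ on which $d(y^r_\eps,N_\eps)$ is bounded below by a power of $\eps$. We may take all these sets pairwise disjoint. Put $S_r:=\bigcup_NS_{r,N}$. Let $x_\eps:=x^r_\eps$ on $S_r$, and let $x_\eps\in K_\eps$ be arbitrary elsewhere.

Since $x=[x_\eps]\in U$ and $U$ is sharply open, $y:=e_{S_r}y^r+e_{S_r^c}x$ lies in $U$ for large $r$. But every member of $\NN$ that misses $y^r$ also misses $y$. This contradicts the choice of $\NN$.
\end{proof}

\begin{thm}\label{thm:bounded}
Let $U$ be admissible and countably separated. Then every bounded subset of $\GD(U)$ lies in a step if and only if $U$ is a countable union of internal sets.
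\end{thm}
\begin{proof}
Let $U$ be such a union. As in Thm.~\ref{thm:LF}, there is a cofinal increasing sequence of steps, and $U\in\Sigma_1$. A bounded set contained in no step would thus have a countable subset contained in no step. This contradicts Thm.~\ref{thm:tame}.

For the converse, add the balls $[\ball_{\eps^{-j}}(0)]$ to $\NN$ and fix representing nets. Let $x=[x_\eps]\in U$ and choose $j$ with $H_0:=[\ball_{\eps^j}(x_\eps)]\subseteq U$. Enumerate the members of $\NN$ containing $H_0$ as $[N_0],[N_1],\dots$, with $N_0$ a ball. If $y\notin U$, the members of $\NN$ missing $y$ cover $H_0$, so one of them contains $H_0$ by Lemma~\ref{lem:cover}. Hence $\bigcap_i[N_i]\subseteq U$. Define a decreasing sequence of nets by
\[
M_q:=\bigcap_{i\le q}(N_i^{+q})^{-j}.
\]
Each $M_q$ is determined by $j$, $q$ and a finite subset of $\NN$. So only countably many such nets occur as $x$ varies. Since $x\in[M_q]$, it suffices to show that $[M_q]\subseteq U$ for some $q$.

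Let $Y$ be the set of nets $y=(y_\eps)$ such that, for each $q$, $y_\eps\in M_{q\eps}$ for small $\eps$. Then $(x_\eps)\in Y$. For $y\in Y$ we have $(\ball_{\eps^j}(y_\eps))\preceq N_i$ for all $i$. By Lemma~\ref{lem:interp}, any countably many of the functions $\varphi_{y,j}$, $y\in Y$, lie in one step. They form a bounded set there, because $v_m(\varphi_{y,j})\ge-jm$. So $\{\varphi_{y,j}\mid y\in Y\}$ is bounded in $\GD(U)$, and by assumption it lies in some $\GD_{[K]}(U)$. By \eqref{eq:point}, $[y_\eps]\in[K]$ for all $y\in Y$.

Take $r$ from Lemma~\ref{lem:nbhd}. Suppose that $M_q\sse K^{+r}$ fails for all $q$. Choose $\eps_q\downarrow0$ and $y_{\eps_q}\in M_{q\eps_q}\setminus K^{+r}_{\eps_q}$, and set $y_\eps:=x_\eps$ for all other $\eps$. Then $y\in Y$ but $[y_\eps]\notin[K]$, a contradiction. Therefore $[M_q]\subseteq[K^{+r}]\subseteq U$ for some $q$.
\end{proof}

\section{Conclusions and further developments}

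For strongly internal domains, the properties of $\GD(U)$ all follow from one countable exhaustion. For general sharply open sets they come apart. The module structure is equivalent to closure under interleaving, and separatedness then holds automatically. A countable exhaustion exists exactly in the class $\Sigma_1$. Completeness is governed by Thm.~\ref{thm:main}.(v): it holds throughout $\Pi_3$ and can fail in $\Sigma_3$.

Two questions are not treated here. Thm.~\ref{thm:bounded} does not cover uncountable bounded sets when $U$ is not countably separated. Also, Cor.~\ref{cor:cauchy} shows that the completion of $\GD(U)$ injects into $\B$, so that it consists of GSF, but we have not described its elements explicitly in the incomplete case.

\end{document}
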